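\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\proofend}{\hfill $\Box$}

\title{The bandwidth of passive cloaks for the Maxwell and Helmholtz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a passive causal cloak can hide an object over a band of frequencies. We treat the full Maxwell and Helmholtz equations, and the cloak may be inhomogeneous, anisotropic, dispersive, and lossy. For an object of radius $a$, a cloak of radius $R$, and a band of half-width $\tau$, we prove that the forward scattering is at least of order $a^2 \min\{1, \tau a^2/R\}$ on most of the band. When $R = 2a$ and $\tau a \le 1$, this order is attained by the cloak of Pendry, Schurig, and Smith with Drude dispersion. We also determine, up to a logarithm, what large electromagnetic cloaks of high contrast can achieve on a band of low frequencies for one incident direction. For the Helmholtz equation in three dimensions and three orthogonal incident directions, we obtain a lower bound which depends neither on the size of the cloak nor on its materials.
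\end{abstract}

\section{Introduction}

Transformation optics \cite{GLU, PSS, Leonhardt} gives cloaks which work at a prescribed frequency. Their regularized versions \cite{KSVW, KOVW} are by now well understood. For the Helmholtz equation, Nguyen \cite{Nguyen} found the degree of invisibility without a lossy layer, and showed that resonances can destroy it. The Maxwell system was treated by Nguyen and Tran \cite{NguyenTran}. All these cloaks contain materials in which the phase velocity exceeds that of the background. Such materials are dispersive, and so the design is exact at one frequency only. The effect of a Drude--Lorentz dispersion on particular schemes is analyzed in \cite{NguyenVogelius, CHV}. This leaves open a question which has been discussed since \cite{PSS, Miller}: over how wide a band can a passive cloak work, if every design is allowed?

\medskip
This paper addresses that question in the full wave regime. The speed of the background is normalized to $1$. The object contains a ball of radius $a$, the cloak lies in a ball of radius $R$, and the band is $(k - \tau, k + \tau)$. Visibility is measured by the forward scattering amplitude, scaled so that its real part is the extinction cross section. Our results are as follows.

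\medskip
$a)$ Every passive cloak has visibility at least of order $a^2 \min\{1, \tau a^2/R\}$. When $\tau a^2/R$ is large, the averaged extinction is at least $2\pi a^2(1 - o(1))$, which is the value for an uncloaked black ball (Theorem~\ref{thm-size}).

\medskip
$b)$ For the Maxwell system with $R = 2a$ and $\tau \le \min\{k, 1/a\}$, the least possible visibility is of order $\tau a^3$. It is attained by the cloak of \cite{PSS} with Drude dispersion, whatever the content. Thus no passive cloak of this size improves on transformation optics by more than a constant factor (Theorems~\ref{thm-size} and \ref{thm-optimal}).

\medskip
$c)$ A large size helps only in combination with a large contrast $K$: there is a lower bound which does not depend on $R$ (Theorem~\ref{thm-contrast}). For one incident direction and the band of all frequencies below $\tau$, with $1 \le \tau a \le R/a$, the least possible visibility is $a^2(\tau a^2/R + K^{-1/2})$, up to a logarithmic factor. In particular, for one direction there are passive cloaks of any bandwidth and any accuracy (Theorem~\ref{thm-optimal}).

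\medskip
$d)$ For the $3d$ Helmholtz equation and three orthogonal incident directions, the visibility has a positive lower bound which is independent of the size, the shape, and the materials of the cloak. In $2d$, which covers electromagnetic waves scattered by cylinders, we obtain a bound which depends only logarithmically on $R$ (Theorem~\ref{thm-universal}).

\medskip
Earlier bounds concern special designs or special regimes. The basic obstruction is that the path around the object is longer than the path through it. It was noticed in \cite{PSS} and developed by Miller \cite{Miller} and Chen et al.\ \cite{Chen}. Hashemi et al.\ \cite{Hashemi1, Hashemi2} derived limits on the product of diameter and bandwidth for cloaks obtained by a change of variables. Monticone and Al\`u \cite{MA2} applied the Bode--Fano theory to the individual scattering harmonics. Sum rules \cite{SGK, MA1} bound the extinction integrated over all wavelengths, but do not say in which band it occurs. The rigorous bounds on a prescribed band of Cassier and Milton \cite{CM}, and of Cassier, Milton, and Welters \cite{CMW}, are quasistatic. We refer to \cite{MillerMonticone} for a recent review. To our knowledge, no such bound had been proved for general passive cloaks outside the quasistatic regime.

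\medskip
We now give the precise setting. Let $p$ be the Laplace variable, with $\Re p > 0$; the real frequency $\omega$ corresponds to $p = -i\omega$. Both equations are written as
\begin{equation}\label{eq-U}
p M(x,p) U + \cA U = 0 \quad \mbox{ in } \mR^d, \qquad \cA = A(\nabla),
\end{equation}
where $A(\xi)$ is a real symmetric matrix which is linear in $\xi$. For the Maxwell system, $d = 3$ and
\begin{equation*}
U = (E, H), \qquad A(\xi)(E,H) = (-\xi \times H, \; \xi \times E).
\end{equation*}
Usually $M = \mathrm{diag}(\varepsilon, \mu)$, but a general $6 \times 6$ matrix is allowed. For the Helmholtz equation $\dive(\rho^{-1} \nabla u) + \omega^2 \sigma u = 0$, we have $d = 2$ or $3$ and
\begin{equation*}
U = (u, j), \qquad A(\xi)(u,j) = (\xi \cdot j, \; u \xi), \qquad M = \mathrm{diag}(\sigma, \rho).
\end{equation*}
In both cases $Z = (Z_1, Z_2)$ denotes the splitting of a vector into these two blocks. The dot product is bilinear, and $B_r$ is the ball of radius $r$ centered at the origin.

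\begin{definition}\label{def-passive}
The medium $M$ is passive if $p \mapsto M(\cdot, p)$ is holomorphic on $\{\Re p > 0\}$ with values in $L^\infty$, is real for real $p$, and satisfies
\begin{equation}\label{passive}
\Re \big[ p (M(x,p) - I) Z \cdot \bar Z \big] \ge 0 \quad \mbox{ for a.e. } x \mbox{ and all } p, \, Z.
\end{equation}
\end{definition}

Condition \eqref{passive} says that the material supplies no energy and responds no faster than the background. It is the standard assumption in electromagnetism, see e.g.\ \cite{CM, WAJ}. It covers the Drude, Lorentz, and Debye models, conductors, and frequency independent symmetric matrices $M \ge I$. In acoustics it is a genuine restriction on the materials.

\medskip
Throughout, $M$ describes the cloak together with its content, and $M = I$ outside $B_R$. We fix $k \ge 0$ and $\tau > 0$, and set
\begin{equation*}
p_* = \tau - ik.
\end{equation*}
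The presence of an object is expressed by assuming that, for some $\chi > 0$,
\begin{equation}\label{object}
\Re \big[ p (M(x,p) - I) Z \cdot \bar Z \big] \ge \chi \, \Re p \, \min\{|Z_1|^2, |Z_2|^2\} \quad \mbox{ for } x \in B_a, \; p \in \{p_*, |p_*|\}.
\end{equation}
This holds for a dielectric of permittivity at least $1 + \chi$, and for a conductor of conductivity at least $\chi |p_*|$. The letters $c$ and $C$ denote positive constants which depend at most on $\chi$.

\medskip
Let $\theta$ be a unit vector. Set $V^0 = (q, \theta \times q)$, with $q$ a real unit vector orthogonal to $\theta$, for the Maxwell system, and $V^0 = (1, \theta)$ for the Helmholtz equation. The incident plane wave is $U^0 = e^{-p \theta \cdot x} V^0$. Since $\cA$ is skew-adjoint in $L^2$ and \eqref{passive} holds, \eqref{eq-U} has a unique solution with $U - U^0 \in L^2(\mR^d)$. Define
\begin{equation}\label{def-F}
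V = e^{p \theta \cdot x} U, \qquad F(p) = \int_{\mR^d} p (M - I) V \cdot V^0 \, dx, \qquad \Sigma(p) = \Re F(p).
\end{equation}
The function $F$ is holomorphic. We will see that $\Sigma \ge 0$, so that $F$ has boundary values $F(-i\omega)$ for a.e.\ $\omega$. In $3d$, $F = -4\pi f/p$, where $f$ is the usual forward scattering amplitude. By the optical theorem, $\Sigma(-i\omega)$ is the extinction cross section. The number $\Sigma(p_*)$ is its Lorentzian average over the band, i.e.\ the extinction cross section for the pulse $e^{-(\tau + ik)t}$, $t > 0$.

\begin{definition}
The visibility $\cV$ is the median of $|F|$ over the band:
\begin{equation*}
\cV = \inf \big\{ m > 0; \; |F(-i\omega)| \le m \mbox{ on at least half of } (k - \tau, k + \tau) \big\}.
\end{equation*}
\end{definition}

The lower bounds below remain true, with other constants, if the median is replaced by any other quantile (see Lemma~\ref{lem-median}). In particular they bound the supremum over the band. The first one involves the size of the cloak, but not its materials.

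\begin{theorem}\label{thm-size}
Let $d = 3$, and let $M$ be a passive medium for the Maxwell system or the Helmholtz equation which satisfies \eqref{object}. Set $\cN = \tau a^2/R$. For every incident plane wave,
\begin{equation*}
4\pi \cV \ge \Sigma(p_*) \ge c\, a^2 \min\{1, \cN\} \qquad \mbox{ and } \qquad \Sigma(p_*) \ge 2\pi a^2 \big(1 - C \cN^{-1/6}\big).
\end{equation*}
\end{theorem}

The second one involves the materials, but not the size.

\begin{theorem}\label{thm-contrast}
Let $M$ be a passive medium for the Maxwell system which satisfies \eqref{object}. Assume that $M(x, |p_*|)$ is symmetric and that $M(x, |p_*|) \le K I$ a.e. Set $s = |p_*| a$. For every incident plane wave,
\begin{equation*}
\cV \ge \frac{c \, \tau a^3}{\sqrt{K} \, \big(1 + s \sqrt{\ln(2 + K + s)}\big)}.
\end{equation*}
\end{theorem}

\begin{remark}
The contrast $K$ is evaluated at an imaginary frequency, so it is not increased by sharp resonances. For Drude--Lorentz materials with total plasma frequency at most $\omega_p$, one can take $K = 1 + \omega_p^2/|p_*|^2$.
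\end{remark}

The third one, in $3d$, involves neither.

\begin{theorem}\label{thm-universal}
Let $M$ be a passive medium for the Helmholtz equation which satisfies \eqref{object}, with $\rho$ symmetric. Let $\cV_1, \dots, \cV_d$ be the visibilities for $d$ orthogonal incident directions, and set $s = |p_*| a$.
\begin{enumerate}
\item[$i)$] If $d = 3$, then
\begin{equation*}
\max_i \cV_i \ge \frac{c \, \tau a^3}{1 + s \sqrt{\ln(2 + s)}}.
\end{equation*}
\item[$ii)$] If $d = 2$, then
\begin{equation*}
\max_i \cV_i \ge \frac{c \, \tau a^2}{1 + s^2 \ln(2R/a)}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
When $\tau$ is comparable to $k$, the bound in $i)$ is $\min\{k a^3, a^2\}$ up to the logarithm. This is the order of the forward scattering of an uncloaked ball.
\end{remark}

The last theorem shows that Theorems~\ref{thm-size} and \ref{thm-contrast} are optimal in the sense of statements $b)$ and $c)$. Here \eqref{object} is not needed and $C$ is an absolute constant.

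\begin{theorem}\label{thm-optimal}
Consider the Maxwell system.
\begin{enumerate}
\item[$i)$] Let $0 < \tau \le k$. There is a passive cloak in $B_{2a} \setminus B_a$, depending only on $a$ and $k$, such that for every passive content of $B_a$ and every incident plane wave,
\begin{equation*}
\cV \le C \tau a^3.
\end{equation*}
\item[$ii)$] Let $k = 0$, $\tau a \ge 1$, $R \ge 8a$, and $K \ge 4$, and fix $\theta$. There is a frequency independent cloak in $B_R \setminus B_a$, with $I \le \varepsilon = \mu \le K I$, such that for every passive content of $B_a$ and every $q$,
\begin{equation*}
\cV \le C a^2 \Big( \frac{\tau a^2}{R} + \frac{1}{\sqrt K} \Big).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
Three questions remain open. We do not know whether Theorem~\ref{thm-universal}~$i)$ holds for the Maxwell system. For narrow bands and $ka \gg 1$, we do not know whether the factor $s$ in the denominators of Theorems~\ref{thm-contrast} and \ref{thm-universal} is necessary. Finally, these two theorems bound the forward amplitude. They do not give a bound, independent of $R$, on the total cross section inside the band.
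\end{remark}

Several ingredients of the proofs are known. The use of a complex frequency to average the extinction is taken from \cite{Hashemi2}, and the use of Herglotz functions from \cite{SGK, CM}. That energy travels no faster than light in a passive medium was proved in \cite{WAJ}. Guiding one wave around an object, as in Theorem~\ref{thm-optimal}~$ii)$, is the principle of the waveguide cloaks of \cite{TALS}.

Our starting point is to write $\Sigma$ as the integral of a nonnegative density, which controls the transverse flux of energy. If $\Sigma$ is small, the object therefore casts a very long shadow. For Theorem~\ref{thm-size}, the shadow leaves the cloak and is seen. For Theorems~\ref{thm-contrast} and \ref{thm-universal}, we show that a long shadow has too large a capacity. Without a bound on the materials, we have no control of the gradient of any single solution. The main point of Theorem~\ref{thm-universal} is that we do control, in a weak sense, the gradient of a truncated product of the solutions for $d$ orthogonal directions.

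\medskip
Theorem~\ref{thm-size} is proved in Section~\ref{sec-size}, Theorems~\ref{thm-contrast} and \ref{thm-universal} in Section~\ref{sec-large}, and Theorem~\ref{thm-optimal} in Section~\ref{sec-optimal}.

\section{Proof of Theorem~\ref{thm-size}}\label{sec-size}

\subsection{Preliminaries}

Fix $p$, and write $\nu = \Re p$, $\Sigma = \Sigma(p)$, and $J = A(\theta)$. We use coordinates $x = (b, z)$ with $z = \theta \cdot x$ and $b \in \mR^{d-1}$. The function $V$ defined in \eqref{def-F} satisfies
\begin{equation}\label{eq-V}
p (M - J) V + \cA V = 0.
\end{equation}
The eigenvalues of $J$ are $1$, $0$, and $-1$. We call $Z$ a forward vector if $JZ = Z$; the vector $V^0$ is one. Define the seminorm $|Z|_\theta$ and the flux $S(Z) = (S_b, S_z)$ by
\begin{equation*}
|Z|_\theta^2 = (I - J) Z \cdot \bar Z, \qquad S(Z) \cdot \xi = \tfrac12 A(\xi) Z \cdot \bar Z.
\end{equation*}
The distance from $Z$ to the forward vectors is at most $|Z|_\theta$. A forward vector has $S_b = 0$ and $|Z_1| = |Z_2|$. Hence
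\begin{equation}\label{algebra}
|Z|^2 = 2 S_z(Z) + |Z|_\theta^2, \qquad |S_b(Z)| \le C |Z| \, |Z|_\theta.
\end{equation}
Note also that $|V^0|^2 = 2$ and $S_z(V^0) = 1$. Set
\begin{equation*}
\cD = \Re \big[ p (M - I) V \cdot \bar V \big] + \nu |V|_\theta^2, \qquad g(z) = \int_{\mR^{d-1}} \cD \, db.
\end{equation*}
Since $\dive S(V) = \Re(\cA V \cdot \bar V)$, we obtain from \eqref{eq-V} and \eqref{passive} that
\begin{equation}\label{flux}
\dive S(V) = -\cD, \qquad \cD \ge \nu |V|_\theta^2.
\end{equation}
The quantity $\chi \min\{|Z_1|^2, |Z_2|^2\} + |Z|_\theta^2$ is positive for $Z \ne 0$. Thus, if \eqref{object} holds at $p$,
\begin{equation}\label{D-object}
\cD \ge c \nu |V|^2 \quad \mbox{ in } B_a.
\end{equation}

The following lemma identifies $\Sigma$ with the integral of $\cD$.

\begin{lemma}\label{lem-energy}
Let $d = 2, 3$ and $W = V - V^0$. Then $W(x) \to 0$ as $|x| \to \infty$, and
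\begin{equation}\label{energy}
\Sigma = \int_{\mR^d} \cD \, dx.
\end{equation}
Moreover,
\begin{equation}\label{planes}
\int |W|^2 \, db \le \frac{g(z)}{\nu} \;\; \mbox{ if } z < -R, \qquad \int |W|^2 \, db = 2 \int_z^\infty g + \frac{g(z)}{\nu} \;\; \mbox{ if } z > R.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We have $(p + \cA)(U - U^0) = -p(M - I)U$, and the right hand side has compact support. The kernel of $(p + \cA)^{-1}$ is made of derivatives of the fundamental solution of $\Delta - p^2$. Hence, for large $|x|$,
\begin{equation*}
|W(x)| \le C_M |x|^{-(d-1)/2} e^{-\nu(|x| - z)},
\end{equation*}
where $C_M$ depends on $M$ and $p$. So $W$ decays exponentially in $b$, and $\int |W|^2 \, db \to 0$ as $|z| \to \infty$. Since $\cA W = \cA V$ and $(I - J)V^0 = 0$, \eqref{eq-V} gives
\begin{equation*}
\dive S(W) = -\Re \big[ p (M - J) V \cdot \bar W \big] = -\cD + \Re \big[ p (M - I) V \cdot V^0 \big].
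\end{equation*}
Integrating over $\mR^d$ yields \eqref{energy}. Integrating over half spaces, we see that $\int S_z(W) \, db$ equals $-\int_{-\infty}^z g$ if $z < -R$, and $\int_z^\infty g$ if $z > R$. Outside $B_R$ we have $\cD = \nu |W|_\theta^2$. Thus \eqref{planes} follows from \eqref{algebra}. \proofend

\medskip
We next relate the real frequencies to the point $p_*$.

\begin{lemma}\label{lem-median}
For every $m > 0$, the measures of the sets of $\omega \in (k - \tau, k + \tau)$ where $|F(-i\omega)| \le m$ and where $|F(-i\omega)| \ge m$ are at most $4\pi \tau m/|F(p_*)|$ and $4\pi \tau |F(p_*)|/m$, respectively. Consequently,
\begin{equation}\label{median}
\frac{\Sigma(p_*)}{4\pi} \le \frac{|F(p_*)|}{4\pi} \le \cV \le 4\pi |F(p_*)|.
\end{equation}
Moreover,
\begin{equation}\label{harnack}
\Sigma(p_*) \ge \frac{\tau}{2|p_*|} \, \Sigma(|p_*|).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By \eqref{energy}, $\Re F \ge 0$. The harmonic functions
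\begin{equation*}
h_1 = \Re \frac{m}{F + m}, \qquad h_2 = \Re \frac{F}{F + m} = 1 - h_1
\end{equation*}
take values in $[0,1]$, so they are the Poisson integrals of their boundary values. We have $h_1 \ge 1/2$ where $|F| \le m$, and $h_2 \ge 1/2$ where $|F| \ge m$. Also $h_1 \le m/|F|$ and $h_2 \le |F|/m$. The Poisson kernel of the point $p_*$ is at least $1/(2\pi\tau)$ on the band. This gives the two bounds on the measures, and \eqref{median} follows since the band has length $2\tau$. Inequality \eqref{harnack} is Harnack's inequality for the nonnegative harmonic function $\Sigma$ in the half plane, whose constant for the points $p_*$ and $|p_*|$ is $\tau/(|p_*| + k)$. \proofend

\medskip
The last lemma shows that the shadow of the object fills in slowly.

\begin{lemma}\label{lem-shadow}
Let $d = 3$ and assume that \eqref{object} holds at $p$. Let $0 < \delta \le a/4$ and $\ell \ge a$. Let $\varphi(b)$ be the radial function which equals $1$ for $|b| \le a - 2\delta$, equals $0$ for $|b| \ge a - \delta$, and is affine in $|b|$ in between. Set
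\begin{equation*}
m(z) = \int \varphi^2 |V|^2 \, db, \qquad h(z) = \int \varphi^2 S_z(V) \, db, \qquad E = \frac{\ell \, \Sigma}{\nu \delta^2}, \qquad E_1 = \sqrt{E(\Sigma + E)}.
\end{equation*}
Then
\begin{equation}\label{shadow1}
\int_{-\ell}^{\ell} m \le C \ell (\Sigma + E),
\end{equation}
and there is $z_0 \in (-\delta, \delta)$ such that
\begin{equation}\label{shadow2}
\Big| h(z) + \int_{z_0}^z \! \int \varphi^2 \cD \, db \, dz' \Big| \le C E_1 \quad \mbox{ for } |z| \le \ell.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} By \eqref{flux} and \eqref{algebra}, $h$ is locally absolutely continuous and
\begin{equation}\label{ode}
0 \le m - 2h \le \frac{g}{\nu}, \qquad \Big| h' + \int \varphi^2 \cD \, db \Big| = 2 \Big| \int \varphi \nabla \varphi \cdot S_b(V) \, db \Big| \le \frac{C}{\delta} \sqrt{\frac{m g}{\nu}}.
\end{equation}
The cylinder $\{|b| < a - \delta, \, |z| < \delta\}$ is contained in $B_a$. By \eqref{D-object} and \eqref{energy}, there is $z_0 \in (-\delta, \delta)$ with
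\begin{equation*}
|h(z_0)| \le \frac{m(z_0)}{2} \le \frac{C \Sigma}{\nu \delta} \le C E.
\end{equation*}
Let $h_* = \max_{|z| \le \ell} |h(z)|$. Since $\Sigma/\nu \le \ell E$, the first part of \eqref{ode} gives
\begin{equation}\label{int-m}
\int_{-\ell}^\ell m \le 4\ell (h_* + E).
\end{equation}
We integrate the second part of \eqref{ode} from $z_0$, and use the Cauchy--Schwarz inequality and \eqref{int-m}. This shows that the left hand side of \eqref{shadow2} is at most $C\sqrt{E(h_* + E)}$. Hence $h_* \le \Sigma + C\sqrt{E(h_* + E)}$, which implies $h_* \le C(\Sigma + E)$. Both \eqref{shadow1} and \eqref{shadow2} follow. \proofend

\subsection{Proof of Theorem~\ref{thm-size}}

We apply Lemma~\ref{lem-shadow} with $p = p_*$ and $\ell = 2R$. Then
\begin{equation*}
E = \frac{2 a^2 \Sigma}{\cN \delta^2}, \qquad \pi (a - 2\delta)^2 \le \Lambda := \int \varphi^2 \, db \le \pi a^2.
\end{equation*}
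We claim that
\begin{equation}\label{main-ineq}
\Sigma \ge 2 \Lambda - C \big( a \sqrt{E_1} + E_1 \big).
\end{equation}
By \eqref{energy}, we can choose $z_- \in (-2R, -R)$ and $z_+ \in (R, 2R)$ such that
\begin{equation*}
\frac{g(z_\pm)}{\tau} \le \frac{\Sigma}{\tau R} \le E \le E_1.
\end{equation*}

\noindent\underline{Step 1:} The illuminated side. By \eqref{planes}, $\int |W|^2 \, db \le E_1$ at $z = z_-$. Since $S_z(V^0) = 1$, it follows that $h(z_-) \ge \Lambda - C(a\sqrt{E_1} + E_1)$. Using \eqref{shadow2}, we obtain
\begin{equation}\label{side1}
\int_{z_-}^{z_0} g \ge \Lambda - C \big( a \sqrt{E_1} + E_1 \big).
\end{equation}

\noindent\underline{Step 2:} The dark side. By \eqref{shadow2}, $h(z_+) \le C E_1$. Hence $m(z_+) \le C E_1$ by \eqref{ode}. Since $|V^0|^2 = 2$, we have at $z = z_+$
\begin{equation*}
\int |W|^2 \, db \ge \int \varphi^2 |V - V^0|^2 \, db \ge 2\Lambda - C a \sqrt{E_1}.
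\end{equation*}
It follows from \eqref{planes} that
\begin{equation}\label{side2}
\int_{z_+}^\infty g \ge \Lambda - C \big( a \sqrt{E_1} + E_1 \big).
\end{equation}
Adding \eqref{side1} and \eqref{side2} yields \eqref{main-ineq}.

\medskip
\noindent\underline{Step 3:} Conclusion. Take $\delta = a/4$, and suppose that $\Sigma \le \epsilon a^2 \min\{1, \cN\}$. Then $E_1 \le C \epsilon a^2$, and \eqref{main-ineq} gives $\epsilon \ge \pi/2 - C(\sqrt\epsilon + \epsilon)$. This is false for small $\epsilon$. Together with \eqref{median}, this proves the first assertion.

For the second one, we may assume that $\cN \ge 4^6$ and $\Sigma \le 2\pi a^2$. Take $\delta = a \cN^{-1/6}$. Then $E \le C a^2 \cN^{-2/3}$ and $E_1 \le C a^2 \cN^{-1/3}$, and the assertion follows from \eqref{main-ineq}. \proofend

\section{Proofs of Theorems~\ref{thm-contrast} and \ref{thm-universal}}\label{sec-large}

\subsection{Preliminaries}

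In this section $p = |p_*|$ and $s = pa$. The matrix $M = M(\cdot, p)$ is real and symmetric, $M \ge I$ by \eqref{passive}, and $V$ is real. For Theorem~\ref{thm-contrast} we set $\alpha = \Sigma(p)/p$. For Theorem~\ref{thm-universal} we let $\alpha$ be the sum of the numbers $\Sigma(p)/p$ over the $d$ directions. By \eqref{median} and \eqref{harnack}, the largest of the visibilities under consideration is at least $c \tau \alpha$. It thus suffices to bound $\alpha$ from below.

When $d = 3$, we set $y = \alpha/a^3$, which is positive by Theorem~\ref{thm-size} and \eqref{harnack} applied with the band of center $0$ and half-width $p$. The following lemma provides a long dark tube and a test function associated with it.

\begin{lemma}\label{lem-tube}
Let $d = 3$, and let $V$ correspond to one of the directions under consideration. There is $c_1 \in (0,1)$, depending only on $\chi$, such that the following holds if $y \le c_1/(1 + s)$. Let
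\begin{equation*}
\ell = c_1 a/y, \qquad T = \{ |b| < a/2, \; |z| < \ell \},
\end{equation*}
and let $\psi$ be the Newtonian potential of $1_T/|T|$, so that $-\Delta \psi = 1_T/|T|$. Then
\begin{equation}\label{dark}
\frac{1}{|T|} \int_T |V|^2 \le \frac{1}{16}
\end{equation}
and
\begin{equation}\label{psi}
p \sqrt\alpha \, \|\nabla \psi\|_{L^2} + p \alpha \|\nabla \psi\|_{L^\infty} + \sqrt\alpha \, \|\nabla^2 \psi\|_{L^2} \le C y \big( 1 + s \sqrt{\ln(2/y)} \big).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We have $\ell \ge a$, and we apply Lemma~\ref{lem-shadow} with $\delta = a/4$. Here $\Sigma \le p\alpha \le c_1 a^2$ and $E \le 16 \ell \alpha/a^2 = 16 c_1 a^2$. Thus \eqref{dark} follows from \eqref{shadow1} if $c_1$ is small. We fix such a $c_1$. The volume of $T$ is $\pi a^2 \ell/2$, and for every $x$,
\begin{equation*}
\int_T \frac{dx'}{|x - x'|} \le C a^2 \ln \frac{2\ell}{a}, \qquad \int_T \frac{dx'}{|x - x'|^2} \le C a.
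\end{equation*}
Hence
\begin{equation*}
\|\nabla \psi\|_{L^2}^2 = \frac{1}{|T|} \int_T \psi \le \frac{C}{\ell} \ln \frac{2\ell}{a}, \qquad \|\nabla \psi\|_{L^\infty} \le \frac{C}{a \ell}, \qquad \|\nabla^2 \psi\|_{L^2}^2 = \frac{1}{|T|}.
\end{equation*}
The three terms in \eqref{psi} are therefore at most $C s y \sqrt{\ln(2/y)}$, $C s y^2$, and $C y$. \proofend

\medskip
We will also use the following elementary fact, valid for $0 < y \le 1 \le K$:
\begin{equation}\label{elementary}
\sqrt K \, y \big( 1 + s \sqrt{\ln(2/y)} \big) \ge c \quad \Longrightarrow \quad y \ge \frac{c'}{\sqrt K \big( 1 + s \sqrt{\ln(2 + K + s)} \big)}.
\end{equation}
Indeed, $y \sqrt{\ln(2/y)} \le C \sqrt y$, so the assumption implies $1/y \le C K (1 + s)^2$. Hence $\ln(2/y) \le C \ln(2 + K + s)$.

\subsection{Proof of Theorem~\ref{thm-contrast}}

We may assume that $y \le c_1/(1+s)$, since otherwise there is nothing to prove. Set $X = (M - J)V$, and let $P$ be the first block of $(M - I)V$. Since $0 \le M - J \le (K + 1) I$ and $0 \le M - I \le K I$, we have $|X|^2 + |P|^2 \le 3K \cD/p$. By \eqref{energy},
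\begin{equation}\label{XP}
\|X\|_{L^2}^2 + \|P\|_{L^2}^2 \le 3 K \alpha.
\end{equation}
Equation \eqref{eq-V} reads $\curl V_2 = p X_1$ and $\curl V_1 = -p X_2$. In particular $\dive X_1 = 0$. Since $X_1 = P + V_1 + \theta \times V_2$ and $\dive(\theta \times V_2) = -\theta \cdot \curl V_2$, it follows that $\dive V_1 = p \, \theta \cdot X_1 - \dive P$. Therefore
\begin{equation}\label{laplace}
\Delta (V_1 - q) = p \nabla(\theta \cdot X_1) + p \curl X_2 - \nabla \dive P.
\end{equation}
We test \eqref{laplace} with $\psi q$, where $\psi$ is given by Lemma~\ref{lem-tube}. To justify this, multiply $\psi$ by a cut-off at a large scale. The terms with derivatives of the cut-off tend to $0$, because $V_1 - q \to 0$ at infinity and $\nabla^i \psi = O(|x|^{-1-i})$. Using \eqref{dark}, \eqref{XP}, and \eqref{psi}, we obtain
\begin{align*}
\frac34 \le \frac{1}{|T|} \int_T (1 - V_1 \cdot q) & \le C \sqrt{K \alpha} \, \big( p \|\nabla \psi\|_{L^2} + \|\nabla^2 \psi\|_{L^2} \big) \\
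& \le C \sqrt K \, y \big( 1 + s \sqrt{\ln(2/y)} \big).
\end{align*}
The conclusion follows from \eqref{elementary}. \proofend

\subsection{Proof of Theorem~\ref{thm-universal}}

After a rotation, the incident directions are the coordinate vectors $e_1, \dots, e_d$. Let $(v_i, j_i)$ be the function $V$ for $\theta = e_i$, and set $r_i = j_i - v_i e_i$. Equation \eqref{eq-V} becomes
\begin{equation}\label{eq-vj}
\dive j_i = p \big( e_i \cdot r_i - (\sigma - 1) v_i \big), \qquad \nabla v_i = -p \big( r_i + (\rho - I) j_i \big).
\end{equation}
In particular $v_i \in H^1_{loc}$ and $\dive j_i \in L^2_{loc}$. By \eqref{energy},
\begin{equation*}
\int_{\mR^d} D = \alpha, \quad \mbox{ where } \quad D = \sum_{i=1}^d \Big( (\sigma - 1) v_i^2 + (\rho - I) j_i \cdot j_i + |r_i|^2 \Big).
\end{equation*}
Fix $\eta \in C_c^\infty((1/2, 2))$ with $0 \le \eta \le 1$ and $\eta(1) = 1$, and define
\begin{equation*}
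\Phi = \eta(v_1) \cdots \eta(v_d).
\end{equation*}
Then $\Phi \le 4 v_i^2$ for each $i$, and $\Phi \to 1$ at infinity.

\medskip
\noindent\underline{Step 1:} The gradient of $\Phi$. We claim that, for each $i$,
\begin{equation}\label{grad-Phi}
\partial_i \Phi = \dive X_i + f_i, \quad \mbox{ with } \quad |X_i| \le C \sqrt D, \quad |f_i| \le C p \big( \sqrt D + D \big).
\end{equation}
The point is that no bound on $\sigma$ or $\rho$ enters here.

Write $\Phi/v_i = G(v_1, \dots, v_d)$, where $G$ is smooth and supported in $(1/2, 2)^d$. We have $G j_i = \Phi e_i + G r_i$. Hence the identity in \eqref{grad-Phi} holds with
\begin{equation*}
X_i = -G r_i, \qquad f_i = \dive(G j_i) = G \dive j_i + \sum_{n=1}^d (\partial_n G) \; j_i \cdot \nabla v_n.
\end{equation*}
The bound on $X_i$ is clear. To estimate $f_i$, we may assume that $1/2 < v_n < 2$ for all $n$. Then, by \eqref{eq-vj},
\begin{equation*}
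|\dive j_i| \le p \big( |r_i| + 2 (\sigma - 1) v_i^2 \big) \le 2p \big( \sqrt D + D \big),
\end{equation*}
and
\begin{equation*}
j_i \cdot \nabla v_n = -p \big( v_i \, e_i \cdot r_n + r_i \cdot r_n + (\rho - I) j_n \cdot j_i \big).
\end{equation*}
The first two terms in the last parenthesis are at most $2\sqrt D$ and $D$. Since $\rho - I$ is symmetric and nonnegative, the Cauchy--Schwarz inequality gives $|(\rho - I) j_n \cdot j_i| \le D$. The claim is proved.

\medskip
\noindent\underline{Step 2:} $d = 3$. We may assume that $y \le c_1/(1+s)$. Let $T$ and $\psi$ be given by Lemma~\ref{lem-tube} for the direction $e_3$. By \eqref{dark}, the mean of $\Phi$ over $T$ is at most $1/4$. We integrate by parts, with a cut-off at a large scale as before, and use \eqref{grad-Phi}:
\begin{align*}
\frac34 \le \int (-\Delta \psi)(1 - \Phi) & = \sum_i \int \big( X_i \cdot \nabla \partial_i \psi - f_i \, \partial_i \psi \big) \\
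& \le C \big( \sqrt\alpha \, \|\nabla^2 \psi\|_{L^2} + p \sqrt\alpha \, \|\nabla \psi\|_{L^2} + p \alpha \|\nabla \psi\|_{L^\infty} \big).
\end{align*}
Part $i)$ now follows from \eqref{psi} and from \eqref{elementary} with $K = 1$.

\medskip
\noindent\underline{Step 3:} $d = 2$. Set $y = \alpha/a^2$, and let $B'$ be the disk of radius $R$ centered at $(-3R, -3R)$. By \eqref{D-object}, the mean of $\Phi$ over $B_a$ is at most $Cy$. By the first part of \eqref{planes}, $\int_{B'} |v_i - 1|^2 \le \alpha$ for $i = 1, 2$. So the mean of $1 - \Phi$ over $B'$ is at most $C \sqrt y$. We may assume that $y$ is so small that both means are at most $1/4$, and that $y \le 1$.

Let $\psi$ be the logarithmic potential with $-\Delta \psi = 1_{B_a}/|B_a| - 1_{B'}/|B'|$. Then $\nabla \psi = O(|x|^{-2})$ at infinity and
\begin{equation*}
\|\nabla \psi\|_{L^2}^2 \le C \ln(2R/a), \qquad \|\nabla \psi\|_{L^\infty} + \|\nabla^2 \psi\|_{L^2} \le C/a.
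\end{equation*}
The computation of Step 2 gives
\begin{equation*}
\frac12 \le \int (-\Delta \psi)(1 - \Phi) \le C \big( \sqrt y + s \sqrt{y \ln(2R/a)} + s y \big).
\end{equation*}
Hence $y \ge c/(1 + s^2 \ln(2R/a))$, which proves part $ii)$. \proofend

\section{Proof of Theorem~\ref{thm-optimal}}\label{sec-optimal}

\subsection{Preliminaries}

The upper bounds are obtained by testing \eqref{eq-V} with an approximate solution of the transposed equation.

\begin{lemma}\label{lem-test}
Let $Y$ and $\cA Y$ belong to $L^2_{loc}$, and assume that $Y - V^0$ has compact support. Set $\mathcal{R} = p (M^T - J) Y - \cA Y$. If $|\mathcal{R} \cdot V| \le G \sqrt{\cD}$ a.e.\ for some $G \in L^2(\mR^3)$, then
\begin{equation*}
|F(p)| \le \int_{\mR^3} G^2.
\end{equation*}
\end{lemma}

\noindent{\bf Proof.} Multiply \eqref{eq-V} by $Y - V^0$ and integrate by parts. Since $(M^T - J)V^0 = (M^T - I)V^0$, we get $F(p) = \int \mathcal{R} \cdot V$. By \eqref{energy}, $|F(p)| \le \|G\|_{L^2} \sqrt{\Sigma(p)} \le \|G\|_{L^2} \sqrt{|F(p)|}$. \proofend

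\medskip
In both constructions $Y = 0$ in $B_a$. Hence $\mathcal{R} = 0$ there, and the content plays no role. By \eqref{median}, it suffices to estimate $|F(p_*)|$.

\subsection{Proof of part $i)$}

Let $\Psi(x) = 2(|x| - a)x/|x|$ for $a < |x| < 2a$. This is the inverse of the map used in \cite{PSS}. The matrix $D\Psi$ is symmetric, with radial eigenvalue $2$ and tangential eigenvalue $\lambda = 2(|x| - a)/|x| \in (0,1)$. Hence $\varepsilon_0 = (\det D\Psi) \, D\Psi^{-2}$ has radial eigenvalue $\lambda^2/2$ and tangential eigenvalue $2$.

In the shell $B_{2a} \setminus B_a$ we take $M = \mathrm{diag}(\varepsilon, \varepsilon)$, where $\varepsilon(x,p)$ has
\begin{equation*}
\mbox{radial eigenvalue } \; 1 + \Big( 1 - \frac{\lambda^2}{2} \Big) \frac{k^2}{p^2} \quad \mbox{ and tangential eigenvalue } \; 2.
\end{equation*}
This medium is passive. At $p_0 = -ik$ it equals $M_0 = \mathrm{diag}(\varepsilon_0, \varepsilon_0)$. At $p = p_* = \tau + p_0$, since $\tau \le k$, we have in the shell
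\begin{equation}\label{drude}
\cD \ge \frac{\tau}{4} |V|^2, \qquad \| p M - p_0 M_0 \| \le 2 \tau.
\end{equation}
Define $Y = 0$ in $B_a$, $Y = V^0$ outside $B_{2a}$, and
\begin{equation*}
Y = e^{p_0 \theta \cdot (\Psi(x) - x)} \big( D\Psi \, V^0_1, \; D\Psi \, V^0_2 \big) \quad \mbox{ in the shell}.
\end{equation*}
Then $|Y| \le C$. The tangential components of $Y$ are continuous across $|x| = a$ and $|x| = 2a$, where $\lambda = 0$ and $\lambda = 1$. Thus $\cA Y \in L^2_{loc}$.

The field $e^{p_0 \theta \cdot x} V^0$ solves $p_0 U - \cA U = 0$. Its pull-back by $\Psi$ is $e^{p_0 \theta \cdot x} Y$. By the transformation rule for the curl, this pull-back solves $p_0 M_0 U - \cA U = 0$ in the shell, i.e.
\begin{equation*}
p_0 (M_0 - J) Y - \cA Y = 0.
\end{equation*}
Therefore $\mathcal{R} = (p M - p_0 M_0 - \tau J) Y$ in the shell, and $\mathcal{R} = 0$ elsewhere. By \eqref{drude}, Lemma~\ref{lem-test} applies with $G = C \sqrt\tau$ in the shell and $G = 0$ elsewhere. Hence $|F(p_*)| \le C \tau a^3$. \proofend

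\subsection{Proof of part $ii)$}

Here $p = p_* = \tau$. The cloak will be symmetric about the axis $\theta$, so we may assume that $\theta = e_3$ and $V^0 = (e_1, e_2)$. Set
\begin{equation*}
\ell = \min \big\{ R/8, \; \tau a^2 \sqrt K \big\} \ge a.
\end{equation*}

\noindent\underline{Step 1:} A flux which avoids the object. Fix a Lipschitz function $v_0$ on $[0, \infty)$ such that $v_0 = 0$ on $[0,1]$, $v_0(r) = r - 1$ on $[1,2]$, $v_0 \ge 1$ on $[2,3]$, $v_0 = 1$ on $[3, \infty)$, and $\int_0^3 (v_0^2 - 1) \, r \, dr = 0$. The function
\begin{equation*}
\gamma(r) = r - \frac{2}{r \, v_0(r)^2} \int_0^r v_0(r')^2 \, r' \, dr'
\end{equation*}
is Lipschitz on $[1, \infty)$ and vanishes for $r \ge 3$. For $|z| < 2\ell$, set
\begin{equation*}
\zeta(z) = 2 - \frac{|z|}{\ell}, \qquad r = \frac{|b|}{a \zeta(z)}, \qquad \Omega = \{ |z| < 2\ell, \; 1 < r < 3 \} \subset B_R \setminus B_a.
\end{equation*}
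In $\Omega$, define
\begin{equation*}
v = v_0(r), \qquad w = (w_1, w_2) = a \, \zeta'(z) \, \gamma(r) \, \frac{b}{|b|}.
\end{equation*}
Set $v = 0$, $w = 0$ in the double cone $\{|z| < 2\ell, \, r \le 1\}$, which contains $B_a$. Set $v = 1$, $w = 0$ in the rest of $\mR^3$. Since $(r v_0^2 \gamma)' = r^2 (v_0^2)'$ and $w$ is radial, we have in $\Omega$
\begin{equation}\label{continuity}
\partial_z (v^2) + \dive_b (v^2 w) = 0, \qquad \partial_1 w_2 = \partial_2 w_1,
\end{equation}
and
\begin{equation}\label{vw}
|v| \le C, \qquad |w| \le \frac{Ca}{\ell}, \qquad |\nabla_b v| \le \frac{C}{a \zeta}, \qquad |\partial_z v| + |\nabla_b w| \le \frac{C}{\ell \zeta}.
\end{equation}

\noindent\underline{Step 2:} The cloak. Let $t = (w_1, w_2, 1)$. We take
\begin{equation*}
\varepsilon = \mu = \Big( 1 + \frac{a^2}{\ell^2} \Big) I + \frac{K}{2} \, \frac{t \otimes t}{|t|^2} \quad \mbox{ in } \Omega,
\end{equation*}
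and $\varepsilon = \mu = I$ at the other points outside $B_a$. Then $I \le \varepsilon \le K I$, and in $\Omega$,
\begin{equation}\label{D-needle}
\frac{\cD}{\tau} \ge \frac{a^2}{\ell^2} |V|^2 + \frac{K}{C} \big( |t \cdot V_1|^2 + |t \cdot V_2|^2 \big) + |V|_\theta^2.
\end{equation}

\noindent\underline{Step 3:} The test field. Define
\begin{equation*}
Y_1 = v \, (1, 0, -w_1), \qquad Y_2 = v \, (0, 1, -w_2).
\end{equation*}
We have $v \in H^1_{loc}$, and $vw$ is Lipschitz in $b$. No $z$-derivative of $vw$ occurs in $\curl Y_i$. So $\cA Y \in L^2_{loc}$ by \eqref{vw}, and $\mathcal{R} = 0$ outside $\Omega$. In $\Omega$, since $t \cdot Y_i = 0$,
\begin{equation*}
(M - I) Y = \frac{a^2}{\ell^2} \, Y, \qquad |Y|_\theta = v |w|.
\end{equation*}
A direct computation gives $\cA Y = Q - (\partial_1 v \; t, \; \partial_2 v \; t)$, where
\begin{align*}
Q_1 & = \big( \partial_z v + \partial_2(v w_2) + w_1 \partial_1 v, \;\; -v \, \partial_1 w_2, \;\; 0 \big), \\
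Q_2 & = \big( -v \, \partial_2 w_1, \;\; \partial_z v + \partial_1(v w_1) + w_2 \partial_2 v, \;\; 0 \big).
\end{align*}
The forward vectors are spanned by $(e_1, e_2)$ and $(e_2, -e_1)$. By \eqref{continuity},
\begin{equation*}
Q \cdot (e_1, e_2) = 2 \partial_z v + 2 w \cdot \nabla_b v + v \dive_b w = 0, \qquad Q \cdot (e_2, -e_1) = v (\partial_2 w_1 - \partial_1 w_2) = 0.
\end{equation*}
Hence $|Q \cdot V| \le |Q| \, |V|_\theta$. We also have $|(I - J) Y \cdot V| \le |Y|_\theta |V|_\theta$. Combining these facts with \eqref{vw} and \eqref{D-needle} yields
\begin{equation*}
|\mathcal{R} \cdot V| \le C \Big( \frac{\tau a}{\ell} + \frac{1}{\ell \zeta} + \frac{1}{a \zeta \sqrt K} \Big) \sqrt{\frac{\cD}{\tau}} \quad \mbox{ in } \Omega.
\end{equation*}
The section of $\Omega$ at height $z$ has area $8\pi a^2 \zeta^2$. Thus Lemma~\ref{lem-test} gives
\begin{equation*}
|F(\tau)| \le C \Big( \frac{\tau a^4}{\ell} + \frac{a^2}{\tau \ell} + \frac{\ell}{\tau K} \Big).
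\end{equation*}
Since $\tau a \ge 1$, the second term is at most the first. By the choice of $\ell$, the right hand side is at most $C(\tau a^4/R + a^2/\sqrt K)$. \proofend

\end{document}
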